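\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\red}{red}

\begin{document}

\title[Three-nets and the Milnor fibration]{Three-nets and the Milnor
fibration of an arrangement: from Eisenstein integers to algebraic monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complex hyperplane arrangement in which no rank $2$ flat has
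multiplicity $6,9,12,\dots$. Papadima and Suciu proved that a primitive cube
root of unity occurs in the monodromy on the first homology of the Milnor
fiber with multiplicity equal to the Aomoto--Betti number $\beta_3$, and that
$\beta_3\le 2$. We give a short, elementary proof of this theorem. The equality
comes from lifting each $3$-net to a crossed homomorphism with values in the
Eisenstein integers. The same lifts show that there are at most $\beta_3^2$
nets. As the number of nets is $(3^{\beta_3}-1)/2$, the bound follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

\subsection{The Milnor fibration}

Let $\A$ be a central arrangement of $n\ge 1$ hyperplanes in $\C^{\ell}$, with
complement $M$, and let $Q$ be the product of $n$ linear forms defining the
hyperplanes. The map $Q\colon M\to\C^*$ is a fibration. Its fiber
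$F=Q^{-1}(1)$ is connected, and its monodromy $h\colon F\to F$ is
multiplication by $e^{2\pi\mathrm{i}/n}$. We write $\Delta_{\A}(t)$ for the
characteristic polynomial of $h$ on $H_1(F,\C)$, and $e_3(\A)$ for the
multiplicity of $\omega=e^{2\pi\mathrm{i}/3}$ as a root of $\Delta_{\A}$.

A long-standing problem asks whether $\Delta_{\A}$ can be read off the
intersection lattice of $\A$. Papadima and Suciu \cite{PS17} solved it for line
arrangements with double and triple points. Our purpose is to give a simpler
proof of their result, in its general form.

\subsection{Nets and modular resonance}

Let $\M$ be a simple matroid, for instance the matroid of $\A$, and let
$L_2(\M)$ be its set of rank $2$ flats. We view a flat $X$ as a subset of $\M$,
and call $\abs{X}$ its multiplicity. Let $A$ be the Orlik--Solomon algebra of
$\M$ over $\FF_3$, so that $A^1=\FF_3^{\M}$, and let $\sigma\in A^1$ be the
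constant function $1$. The \emph{cocycle space} and the \emph{Aomoto--Betti
number} are
\[
Z=\{\tau\in A^1\mid \sigma\tau=0 \text{ in } A^2\},
\qquad \beta_3(\M)=\dim Z-1 .
\]

A \emph{$3$-net} is an unordered partition of $\M$ into three non-empty
classes, such that any rank $2$ flat meeting two classes consists of exactly one
point from each class. These flats make up the \emph{base locus} of the net.
For a \emph{reduced $3$-multinet} one asks instead that the classes have equal
size, that each flat of the base locus contain equally many points from the
three classes, and that any two points of a class be joined by a chain of
rank $2$ flats lying in that class.

By \cite{FY}, a $3$-net $\{\A_0,\A_1,\A_2\}$ on $\A$ gives an essential
component of the first complex resonance variety of $\A$, namely
\begin{equation}
\label{eq:component}
\{a_0\mathbf{1}_{\A_0}+a_1\mathbf{1}_{\A_1}+a_2\mathbf{1}_{\A_2}\mid
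a_0+a_1+a_2=0\}\subset\C^{\A},
\end{equation}
where $\mathbf{1}_S$ is the indicator function of $S$. The set of these
components is denoted by $\Ess_3(\A)$.

\subsection{Combinatorics and the algebraic monodromy}

Here are the statements to be proved.

\begin{theorem}[{\cite[Theorem 1.2]{PS17}}]
\label{thm:triple}
If every rank $2$ flat of $\A$ has multiplicity $2$ or $3$, then
$0\le\beta_3(\A)\le 2$ and
\[
\Delta_{\A}(t)=(t-1)^{n-1}(t^2+t+1)^{\beta_3(\A)}.
\]
In particular, the flats of rank at most $2$ determine $\Delta_{\A}$.
\end{theorem}

As far as the eigenvalue $\omega$ is concerned, a weaker hypothesis suffices.

\begin{theorem}[{\cite[Theorem 1.6]{PS17}}]
\label{thm:main}
Let $\M$ be a simple matroid in which no rank $2$ flat has multiplicity $3r$
with $r>1$. These three conditions are equivalent:
\begin{enumerate}
\item[(i)] $\M$ supports a reduced $3$-multinet;
\item[(ii)] $\M$ supports a $3$-net;
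\item[(iii)] $\beta_3(\M)\ne 0$.
\end{enumerate}
When $\M$ is the matroid of a complex arrangement $\A$, one also has:
\begin{enumerate}
\item[(iv)] $\beta_3(\A)\le 2$;
\item[(v)] $e_3(\A)=\beta_3(\A)$;
\item[(vi)] $\abs{\Ess_3(\A)}=(3^{\beta_3(\A)}-1)/2$.
\end{enumerate}
\end{theorem}

With no hypothesis on multiplicities, the argument still gives the following
equivalent form of the realizability obstruction \cite[Theorem 1.4]{PS17}.

\begin{theorem}
\label{thm:count}
The number of $3$-nets on a complex arrangement is $0$, $1$, or $4$.
\end{theorem}

\subsection{Lifting to the Eisenstein integers}

The substance of these results lies in (iv) and (v). To prove them, we look at
the crossed homomorphisms $\pi_1(M)\to\Z[\omega]$, with every meridian acting as
$\omega$. They form a free $\Z[\omega]$-module $\Lambda$ of rank $e_3+1$.
Reduction modulo $1-\omega$ embeds $\Lambda/(1-\omega)\Lambda$ in $Z$. The
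embedding is onto, because a non-constant element of $Z$ is a net, a net is a
pencil of curves, and the pencil supplies a lift. This proves (v).

Comparing two meridians at each rank $2$ flat turns an element of $\Lambda$
into a complex function on $L_2(\A)$. These functions span a space of dimension
at most $\beta_3$. For the lift of a net, the squared modulus of the function is
the indicator of the base locus, and such indicators are linearly independent.
Hence
\[
\frac{3^{\beta_3}-1}{2}=\#\{\text{$3$-nets on $\A$}\}\le\beta_3^2,
\]
which proves (iv).

\subsection{Discussion}

The only earlier proof we know of is the one in \cite{PS17}, to which recent
papers such as \cite{Su26,XYZ} refer. There, three independent nets are shown,
through an analysis of line closures, to produce a complex realization of the
collinearities of $\FF_3^3$. A theorem of Yuzvinsky \cite{Yu04} on subnets
excludes this, giving (iv). Part (v) is then deduced from (iv) by means of the
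modular bound $e_3\le\beta_3$ of \cite{CO,PS10}, Arapura's theory \cite{Ar}, and
a theorem of Artal Bartolo, Cogolludo, and Matei \cite{ACM} on intersecting
components of characteristic varieties. None of these results is assumed here,
and our proof of (v) does not depend on (iv). The topological input consists
of the Wang sequence, the Zariski--Lefschetz theorem, and the fundamental group
of the complement of concurrent lines.

Several of our steps are known, and are reproved only to keep the paper
self-contained. The equations for $Z$ are due to Falk \cite{Fa}, and the
dictionary between cocycles and nets to Papadima and Suciu \cite{PS17}. For the
pencil attached to a net see \cite{Yu04,FY}; pulling back along it to produce
monodromy eigenvalues goes back at least to \cite{DP,Li12}.
Proposition~\ref{prop:vanish} is Libgober's \cite{Li82,Li02}. The injectivity in
Theorem~\ref{thm:reduction} is a degree $1$ version of the modular bound.
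Detecting roots of Alexander polynomials by crossed homomorphisms is an idea of
Burde \cite{Bu} and de~Rham \cite{dR}.

The closest precursor of our approach is the final remark of \cite{Li12}.
Building on \cite{CL}, Libgober proposes there to relate $e_3$ to the number of
pencils by counting elements of minimal height in a Mordell--Weil lattice over
$\Z[\omega]$; see also Kloosterman \cite{Kl} for toric decompositions. We use
neither elliptic curves nor heights. Our count is modeled on Gerzon's bound for
equiangular lines \cite{LS} and on Bose's proof of Fisher's inequality
\cite{Bo}. What we believe to be new is the integral lifting in
Proposition~\ref{prop:lift}, and its combination with Lemma~\ref{lem:indep}.

\subsection{Organization of the paper}

Section~\ref{sect:nets} contains the combinatorics. In
Section~\ref{sect:crossed} we express the monodromy eigenspaces through crossed
homomorphisms. In Section~\ref{sect:lift} we construct the lifts and prove the
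three theorems.

\section{Matroids and nets}
\label{sect:nets}

In this section we count the $3$-nets on a simple matroid $\M$, and show that
their base loci are linearly independent. From now on, ``net'' means $3$-net.

\subsection{Cocycles and nets}

We begin by making the condition $\sigma\tau=0$ explicit.

\begin{lemma}
\label{lem:eqs}
A function $\tau\in\FF_3^{\M}$ lies in $Z$ if and only if
\begin{equation}
\label{eq:cocycle}
\sum_{u\in X}\tau_u=\abs{X}\,\tau_v
\quad\text{for all $X\in L_2(\M)$ and $v\in X$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\{e_u\}$ be the standard basis of $A^1$. We have $A^2=\bigoplus_X A^2_X$,
where $A^2_X$ is spanned by the products $e_we_u$ with $w\in X$ fixed and
$u\in X\setminus\{w\}$; see \cite[\S3.1]{OT}. The $X$-component of
$\sigma\tau$ is the product $\sigma_X\tau_X$ of the restrictions to $X$. The
derivation $\partial$, given by $\partial(e_we_u)=e_u-e_w$, is injective on
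$A_X^2$, and
$\partial(\sigma_X\tau_X)=\abs{X}\tau_X-(\sum_{u\in X}\tau_u)\sigma_X$.
\end{proof}

Let $Z'\subseteq Z$ be the subspace of cocycles that are constant on every
$X\in L_2(\M)$ with $\abs{X}\ne 3$, and put
\[
b=\dim Z'-1 .
\]
By \eqref{eq:cocycle}, a cocycle is constant on $X$ whenever $3\nmid\abs{X}$.
So under the hypothesis of Theorem~\ref{thm:main} we have $Z'=Z$ and
$b=\beta_3(\M)$.

\begin{lemma}
\label{lem:nets}
The non-constant elements of $Z'$ are the nets on $\M$ with classes labeled by
$\FF_3$. Unlabeled nets correspond to the $1$-dimensional subspaces of
$Z'/\FF_3\sigma$, and so there are $(3^b-1)/2$ of them.
\end{lemma}

\begin{proof}
Three elements of $\FF_3$ have sum zero exactly when they are all equal or all
distinct. Thus $\tau\in Z'$ if and only if $\tau$ is constant or bijective on
each rank $2$ flat. For non-constant $\tau$, this says that the level sets of
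$\tau$ form a net. The six labelings of that net are $\pm\tau+a\sigma$, with
$a\in\FF_3$.
\end{proof}

\subsection{Base loci}
\label{subsec:base}

In a net, the base flats through a given point are in bijection with each of the
two classes not containing that point. Hence every class has $d=\abs{\M}/3$
points, each point lies on $d$ base flats, and the base locus has $d^2$
elements.

\begin{lemma}
\label{lem:indep}
The indicator functions of the base loci of the nets on $\M$ are linearly
independent in $\C^{L_2(\M)}$.
\end{lemma}

\begin{proof}
Take two distinct nets, with base loci $\XX$ and $\XX'$. They span a
$2$-dimensional subspace $P$ of $Z'/\FF_3\sigma$, whose four $1$-dimensional
subspaces give four nets. For $X\in L_2(\M)$, choose distinct $u,v\in X$. The
linear form $\tau\mapsto\tau_u-\tau_v$ is non-zero on a net precisely when $X$
is in its base locus. If $X\notin\XX\cup\XX'$, this form vanishes on $P$.
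Otherwise, it is non-zero on exactly three of the four nets. Double counting
gives $3\abs{\XX\cup\XX'}=4d^2$, and therefore $\abs{\XX\cap\XX'}=2d^2/3$.

The Gram matrix of the indicator functions is thus $\frac{d^2}{3}(I+2J)$, where
$J$ is the all-ones matrix. It is positive definite.
\end{proof}

\section{Crossed homomorphisms and the Milnor fibration}
\label{sect:crossed}

We now turn to a complex arrangement $\A$ and its group $G=\pi_1(M)$. We derive
one local identity for crossed homomorphisms on $G$, and use it to dispose of
the eigenvalues that are not cube roots of unity.

\subsection{Meridians}
\label{subsec:meridians}

The facts in this subsection are classical; see \cite[Chapter~4]{Di} and
\cite[Chapter~5]{OT}. Passing to a generic $3$-dimensional subspace if $\ell>3$,
or multiplying by $\C^{3-\ell}$ if $\ell<3$, changes neither the rank $2$ flats
nor the group $G$ with its meridians. It therefore preserves $\Delta_{\A}$, and
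we may assume $\ell=3$.

Fix a generic affine plane $E\subset\C^3$, viewed as a chart of $\CP^2$.
Hyperplanes of $\A$ become lines in $E$, and flats $X\in L_2(\A)$ become their
intersection points. By Zariski's theorem, if a line $L\subset E$ meets the
arrangement in $n$ distinct points, then $\pi_1(L\cap M)\to G$ is onto.

The complement of $m$ lines through the origin of $\C^2$ has fundamental group
\begin{equation}
\label{eq:localgroup}
\langle x_1,\dots,x_m\mid x_1x_2\cdots x_m\text{ is central}\rangle,
\end{equation}
with one meridian $x_i$ for each line. The same holds for $B_X\cap M$, where
$B_X\subset E$ is a small ball around a point $X$ of multiplicity $m$. After
joining $B_X\cap M$ to the base point by a path, we regard $x_1,\dots,x_m$ as
elements of $G$, and call them \emph{local meridians} at $X$.

\subsection{Monodromy eigenspaces}

Let $\nu=Q_*\colon G\to\Z$; this map sends every meridian to $1$. For
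$\zeta\in\C^*\setminus\{1\}$, let $C_\zeta$ be the space of \emph{crossed
homomorphisms}, that is, of maps $c\colon G\to\C$ with
\[
c(gg')=c(g)+\zeta^{\nu(g)}c(g').
\]
Such a map is determined by its values on generators. An example is
\[
s(g)=\frac{\zeta^{\nu(g)}-1}{\zeta-1},
\]
which equals $1$ on all meridians. The quotient $C_\zeta/\C s$ is
$H^1(M,\C_\zeta)$, where $\C_\zeta$ is the local system with monodromy
$\zeta^{\nu}$.

The Wang sequence of the Milnor fibration identifies $H^1(M,\C_\zeta)$ with the
eigenspace of $h^*$ on $H^1(F,\C)$ for $\zeta$ or $\zeta^{-1}$, according to
convention. As $h^*$ is real and of finite order, in either case
\begin{equation}
\label{eq:wang}
\dim C_\zeta-1=\text{the multiplicity of $\zeta$ as a root of $\Delta_{\A}$}.
\end{equation}
With constant coefficients, the same sequence shows that the root $1$ has
multiplicity $b_1(M)-1=n-1$.

\begin{lemma}
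\label{lem:local}
Let $c\in C_\zeta$, and let $x_1,\dots,x_m$ be local meridians at $X$. Then, for
each $i$,
\begin{equation}
\label{eq:local}
c(x_1)+\zeta c(x_2)+\dots+\zeta^{m-1}c(x_m)
=(1+\zeta+\dots+\zeta^{m-1})\,c(x_i).
\end{equation}
In particular, $c(x_1)=\dots=c(x_m)$ if $m=2$ or $\zeta^m\ne1$.
\end{lemma}

\begin{proof}
The left side is $c(z)$, where $z=x_1\cdots x_m$. From $zx_i=x_iz$ we get
$c(z)+\zeta^mc(x_i)=c(x_i)+\zeta c(z)$, which is \eqref{eq:local}. If
$\zeta^m\neq 1$, the coefficient on the right is non-zero, so $c(x_i)$ does not
depend on $i$. If $m=2$, the case $i=1$ reads $\zeta c(x_2)=\zeta c(x_1)$.
\end{proof}

\subsection{A vanishing criterion}

The next result is needed only for Theorem~\ref{thm:triple}.

\begin{prop}[Libgober]
\label{prop:vanish}
Suppose $\zeta\ne1$, and $\zeta^{\abs{X}}\ne1$ for all $X\in L_2(\A)$ with
$\abs{X}\ge3$. Then $\zeta$ is not a root of $\Delta_{\A}$.
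\end{prop}

\begin{proof}
Choose coordinates $(u,v)$ on $E$ so that $H=\{v=0\}$ is a line of $\A$ and no
other line passes through the origin. Join the origin to the balls $B_X$
centered on $H$ by arcs in $H$ which meet one another only at the origin, and
meet the balls only at their endpoints. Let $D\subset H$ be a thin disk
neighborhood of this tree. For small $\eta>0$, the tube
$T=D\times\{0<\abs{v}<\eta\}$ lies in $M$, and $\pi_1(T)$ is generated by a
meridian $\mu$ of $H$. Place the base point in $T$, and attach these balls by
paths in $T$. The local meridians at each point $X$ of $H$ then generate a
subgroup $G_X$ containing $\mu$.

For small $\varepsilon\ne0$, the line $L=\{v=\varepsilon u\}$ meets the
arrangement in $n$ distinct points: the origin, and $\abs{X}-1$ points in each of
our balls. So $\pi_1(L\cap M)$ is generated by a loop around the origin and by
loops inside the disks $L\cap B_X$, all attached through $L\cap T$. By Zariski's
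theorem, $\mu$ and the subgroups $G_X$ generate $G$.

Now let $c\in C_\zeta$. By Lemma~\ref{lem:local}, $c$ agrees on each $G_X$ with
a multiple of $s$, which must be $c(\mu)s$. Hence $c=c(\mu)s$ on $G$, and
\eqref{eq:wang} applies.
\end{proof}

\section{From nets to algebraic monodromy}
\label{sect:lift}

In this section $\zeta=\omega$. We lift nets to crossed homomorphisms with
values in $R=\Z[\omega]$, and deduce the results stated in the Introduction.
Recall that $R$ is a principal ideal domain, that its units have modulus $1$,
and that $R/\theta R=\FF_3$ for $\theta=1-\omega$. Until \S\ref{subsec:proofs},
the arrangement $\A$ is arbitrary.

\subsection{Reduction modulo $\theta$}

Let $\Lambda\subset C_\omega$ be the module of $R$-valued crossed homomorphisms;
note that $s\in\Lambda$. A finite presentation of $G$ exhibits $\Lambda$ and
$C_\omega$ as the solutions, over $R$ and over $\C$, of one finite homogeneous
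linear system with coefficients in $R$. So $\Lambda$ is free, and by
\eqref{eq:wang},
\begin{equation}
\label{eq:rank}
\rank_R\Lambda=e_3(\A)+1 .
\end{equation}

Fix local meridians at every $X\in L_2(\A)$. In parallel with $Z'$, let
$\Lambda'\subseteq\Lambda$ be the submodule of those $c$ that are constant on the
local meridians at each $X$ with $\abs{X}\ne3$. Under the hypothesis of
Theorem~\ref{thm:main}, Lemma~\ref{lem:local} gives $\Lambda'=\Lambda$.

Since $\omega\equiv1\bmod\theta$, an element $c\in\Lambda'$ reduces modulo
$\theta$ to a homomorphism $G\to\FF_3$. Its values on meridians define a vector
$\red(c)\in\FF_3^{\A}$. Equation \eqref{eq:local} reduces to equation
\eqref{eq:cocycle}, so we obtain a map
\[
\red\colon\Lambda'\longrightarrow Z' .
\]

\subsection{Pencils and lifts}

Let $\tau\in Z'$ be a labeled net, with classes $\A_i=\tau^{-1}(i)$ of size $d$,
and let $Q_i$ be the product of the linear forms defining the lines of $\A_i$.

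\begin{lemma}
\label{lem:pencil}
After rescaling the $Q_i$ by non-zero constants, $Q_0+Q_1+Q_2=0$.
\end{lemma}

\begin{proof}
Fix a line $H\in\A_2$. The degree $d$ forms $Q_0|_H$ and $Q_1|_H$ are non-zero,
and both vanish at the $d$ base points on $H$. So we may rescale $Q_1$ to make
$Q_0+Q_1$ vanish on $H$. On any other line $H'\in\A_2$, the form $Q_0+Q_1$
vanishes at $d$ base points and also at $H\cap H'$, which is not a base point.
It therefore vanishes on $H'$. Thus $Q_0+Q_1$ is a constant multiple of $Q_2$,
and the constant is non-zero because $Q_0$ and $Q_1$ are coprime.
\end{proof}

The following proposition is the main step.

\begin{prop}
\label{prop:lift}
There is an element $c_\tau\in\Lambda'$ with $\red(c_\tau)=\tau$, whose values
on the local meridians $x_1,\dots,x_m$ at any $X\in L_2(\A)$ satisfy:
\begin{enumerate}
\item\label{l1} $c_\tau(x_1)=\dots=c_\tau(x_m)$, if $X$ is not a base point of
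$\tau$;
\item\label{l2} $\abs{c_\tau(x_2)-c_\tau(x_1)}=1$, if $X$ is a base point of
$\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the complement of the three lines $y_i=0$ in the plane
$W=\{y_0+y_1+y_2=0\}\subset\C^3$. By Lemma~\ref{lem:pencil}, $f=(Q_0,Q_1,Q_2)$
maps $\C^3$ to $W$, and $f^{-1}(N)=M$. As in \eqref{eq:localgroup}, the group
$\Gamma=\pi_1(N)$ is generated by meridians $g_0,g_1,g_2$ of these lines, subject
only to $g_0g_1g_2$ being central. Define $\nu$ and $s$ on $\Gamma$ using the
polynomial $y_0y_1y_2$. Since $Q_0Q_1Q_2$ is a constant multiple of $Q$, the map
$f_*\colon G\to\Gamma$ preserves $\nu$.

Let $g_0,g_1,g_2$ act on $R$ by the rotations
\[
z\mapsto\omega z,\qquad z\mapsto\omega z+1,\qquad z\mapsto\omega z-\omega^2 .
\]
Then $g_0g_1g_2$ acts as the identity, so we get an action of $\Gamma$. It has
the form $g\cdot z=\omega^{\nu(g)}z+\kappa(g)$, where $\kappa\colon\Gamma\to R$
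is a crossed homomorphism with $\kappa(g_i)\equiv i\bmod\theta$. Put
\[
c_\tau=\kappa\circ f_*\in\Lambda .
\]
The map $f_*$ sends a meridian of a line of $\A_i$ to a conjugate of $g_i$, so
$c_\tau$ reduces to $\tau$. As base points have multiplicity $3$, property
\eqref{l1} will show that $c_\tau\in\Lambda'$.

\eqref{l1} If $X$ is not a base point, exactly one of the $Q_i$ vanishes at $X$.
So $f(X)$ lies on exactly one of the three lines, and $f$ maps $B_X\cap M$ into
a product of a disk and a punctured disk in $N$. The fundamental group of this
product is infinite cyclic, and $\nu$ is injective on it. Hence
$f_*(x_1)=\dots=f_*(x_m)$.

\eqref{l2} If $X$ is a base point, then $Q_0$ and $Q_1$ are local coordinates on
$E$ at $X$. So $f$ maps $B_X$ biholomorphically onto a neighborhood of $0$ in
$W$. Since $N$ is a cone, it follows that $f_*(x_1)$, $f_*(x_2)$, $f_*(x_3)$
generate $\Gamma$. Set $\delta=c_\tau(x_2)-c_\tau(x_1)$. Here \eqref{eq:local}
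reads
\[
c_\tau(x_1)+\omega c_\tau(x_2)+\omega^2c_\tau(x_3)=0,
\]
so the crossed homomorphism $\kappa'=\kappa-c_\tau(x_1)s$ takes the values $0$,
$\delta$, $-\omega^2\delta$ on these three generators. All its values therefore
lie in the ideal $\delta R$. But $\kappa'(g_1)-\kappa'(g_0)=1$. Thus $\delta$ is
a unit, and $\abs{\delta}=1$.
\end{proof}

\subsection{Two consequences}

The existence of the lifts determines the rank of $\Lambda'$.

\begin{theorem}
\label{thm:reduction}
Reduction induces an isomorphism $\Lambda'/\theta\Lambda'\cong Z'$. In
particular, $\rank_R\Lambda'=b+1$.
\end{theorem}

\begin{proof}
Suppose $\red(c)=0$. Since meridians generate $G$, all values of $c$ are
divisible by $\theta$, and $c/\theta\in\Lambda'$. So the kernel is
$\theta\Lambda'$. The image contains the constants, because $\red(s)=\sigma$. It
contains all other elements of $Z'$, by Lemma~\ref{lem:nets} and
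Proposition~\ref{prop:lift}. The rank formula follows, as $\Lambda'$ is free.
\end{proof}

Their local behavior then bounds that rank.

\begin{theorem}
\label{thm:bound}
For every complex arrangement, $b\le2$.
\end{theorem}

\begin{proof}
To $c\in\Lambda'$ attach the function $v_c\colon L_2(\A)\to\C$ given by
$v_c(X)=c(x_2)-c(x_1)$, where $x_1,x_2$ are the first two local meridians at $X$.
The map $c\mapsto v_c$ is $R$-linear and kills $s$. By
Theorem~\ref{thm:reduction}, all the $v_c$ lie in the complex span of $b$
functions $w_1,\dots,w_b$. Hence all the functions $\abs{v_c}^2$ lie in the span
of the $b^2$ products $w_j\overline{w_k}$.

By Proposition~\ref{prop:lift}, $\abs{v_{c_\tau}}^2$ is the indicator function of
the base locus of $\tau$. Lemmas~\ref{lem:nets} and~\ref{lem:indep} now give
\begin{equation}
\label{eq:gerzon}
(3^b-1)/2\le b^2 ,
\end{equation}
and this is false for every $b\ge3$.
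\end{proof}

\subsection{Proofs of the main results}
\label{subsec:proofs}

It remains to collect what has been shown.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
There are $(3^b-1)/2$ nets by Lemma~\ref{lem:nets}, and $b\le 2$ by
Theorem~\ref{thm:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A base flat of a reduced $3$-multinet has multiplicity divisible by $3$, hence
equal to $3$. So (i) implies (ii). Conversely, the classes of a net have equal
size by \S\ref{subsec:base}, and two points of a class span a flat contained in
that class. So (ii) implies (i). Since $b=\beta_3(\M)$, Lemma~\ref{lem:nets}
shows that (ii) is equivalent to (iii).

Let $\M$ now be the matroid of $\A$. Part (iv) is Theorem~\ref{thm:bound}. Since
$\Lambda'=\Lambda$, part (v) follows from \eqref{eq:rank} and
Theorem~\ref{thm:reduction}. Finally, the subspace \eqref{eq:component}
determines its net: two hyperplanes are in the same class exactly when the
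corresponding coordinates agree on the subspace. So (vi) follows from
Lemma~\ref{lem:nets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
The root $1$ of $\Delta_{\A}$ has multiplicity $n-1$. By
Proposition~\ref{prop:vanish}, the only other possible roots are $\omega$ and
$\overline{\omega}$. As $\Delta_{\A}$ is real, both have multiplicity $e_3(\A)$,
and $e_3(\A)=\beta_3(\A)\le2$ by Theorem~\ref{thm:main}. By
Lemma~\ref{lem:eqs}, the flats of rank at most $2$ determine $\beta_3(\A)$.
\end{proof}

\subsection{An example}

We close by showing that the count is sharp.

\begin{example}
For the matroid of the affine space $\FF_3^m$, the rank $2$ flats are the affine
lines, and every affine function lies in $Z'$. Hence $b\ge m$. When $m=2$, this
matroid is realized by the Ceva arrangement
$(z_1^3-z_2^3)(z_1^3-z_3^3)(z_2^3-z_3^3)=0$. Its four nets are the four families
of parallel lines in $\FF_3^2$. Each base locus has $9$ of the $12$ triple
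points, and any two base loci share $6$. Equality holds in \eqref{eq:gerzon},
and $\Delta_{\A}(t)=(t-1)^8(t^2+t+1)^2$.

When $m\ge3$, Theorem~\ref{thm:bound} shows that no complex arrangement has the
same rank $2$ flats as $\FF_3^m$. This fact, on which the proof in \cite{PS17}
rests, is thus recovered as a consequence.
\end{example}

\end{document}
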